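# Holomorphic rolling implies metric completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a holomorphic Cartan geometry rolls freely on holomorphic curves if and only if its canonical metric is complete. This answers a question of McKay. It suffices to roll on immersed discs, or to solve the development equation for polynomial velocities of degree at most an explicit function of the dimension. The underlying theorem applies to any finite family of holomorphic vector fields on any complex manifold. Examples show that the degree must grow with the dimension and that the result fails in the real analytic category.

## 1. Introduction

Let $E\to M$ be a Cartan geometry modelled on $G/H$, with Cartan connection $\omega$. An inner product on $\mathfrak g$ defines a *canonical metric* $|\omega|^2$ on $E$. Its completeness does not depend on the inner product.

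Let $(E_0\to M_0,\omega_0)$ be a second geometry with the same model. A *development* of a curve $c\colon C\to M_0$ is an $H$-equivariant map $c^*E_0\to E$ that pulls $\omega$ back to $\omega_0$. We say that $M$ *rolls freely* on a class of curves in $M_0$ if every curve in the class with simply connected domain has a development taking any prescribed point of $c^*E_0$ to any prescribed point of $E$. A *holomorphic curve* is a holomorphic map from a Riemann surface.

### Previously known results

Kobayashi [Ko] asserted that completeness of the constant vector fields $\omega^{-1}(u)$, $u\in\mathfrak g$, implies that all curves develop. Clifton [Cl] refuted this. He proved that development of all real curves is equivalent to completeness of the canonical metric, and he showed that smooth immersed curves are not enough.

Erickson and McKay [EM] recently extended Clifton's counterexamples to large families. They also point out that their proof of the metric criterion needs absolutely continuous curves, since the test curve is an inextendible geodesic with no smoothness at its end.

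The main theorem of McKay [M1] says that rolling freely on curves in the model, in some geometry, and in every geometry are equivalent. He treats immersed curves and holomorphic curves in the same way. In the holomorphic category he shows that metric completeness implies rolling. About the converse he writes [M1, §4]:

> It is not known whether there are holomorphic coframings with incomplete canonical metric to which all complex curves develop from a complex vector space.

A later theorem in [M1] does list the converse among its equivalences, with a reference to the real proof. That proof does not apply, because an inextendible geodesic need not come from a holomorphic curve. The converse is known for parabolic models, where completeness of the constant fields already forces flatness [M2].

### New results

Put
$$\mu(N)=9N(N+1)^2,\qquad d(N)=N\binom{N+\mu(N)}{N}.$$

**Theorem A.** *Let $E\to M$ be a holomorphic Cartan geometry modelled on a complex homogeneous space $G/H$ of positive dimension, and let $N=\dim G$. The following are equivalent.*

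1. *The canonical metric on $E$ is complete.*
2. *$M$ rolls freely on holomorphic curves in every holomorphic $G/H$-geometry.*
3. *$M$ rolls freely on holomorphic curves in $G/H$.*
4. *$M$ rolls freely on immersed holomorphic discs in some nonempty holomorphic $G/H$-geometry.*
5. *For every $\mathfrak g$-valued polynomial $u$ of degree at most $d(N)$, the equation $\omega(\dot\gamma)=u$ has a solution on $[0,1]$ from every initial point of $E$.*

The new implications are those from (3), (4) and (5) to (1). The case $G=\mathbb C^N$, $H=0$ answers McKay's question. The implication (4)⇒(2) shows that rolling on immersed curves and rolling on all curves, which differ over $\mathbb R$, coincide over $\mathbb C$. Condition (5) is a finite-dimensional test of the kind Kobayashi sought.

Theorem A follows from a more general statement. A *system* is a complex manifold $Y$ with holomorphic vector fields $X_1,\dots,X_k$. Write $X_u=\sum u_iX_i$. A *control* is an element $u\in L^1([0,1],\mathbb C^k)$, and its *trajectories* are the absolutely continuous solutions of $\dot y=X_{u(s)}(y)$.

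A *morphism* $\pi\colon Y\to B$ of systems is a holomorphic map that takes each $X_i$ to the corresponding field $X_i^B$. A control *lifts* if its trajectory from $y\in Y$ exists on $[0,1]$ whenever its trajectory from $\pi(y)$ does. When $B$ is a point, this says that all trajectories exist on $[0,1]$, and we call the control *complete*.

Fix $N$, and put $d=d(N)$ and $J=(\mathbb C^k)^{d+1}$. For $a=(a_0,\dots,a_d)\in J$ let $u_a(t)=\sum_j a_jt^j/j!$. Fix any nonempty open set $A\subset J$ and any $\rho>0$. The *test controls* are the constant controls and the controls
$$s\longmapsto t\,u_a(ts),\qquad a\in A,\quad t\in\mathbb C,\quad |t|<\rho .$$

**Theorem B.** *Let $\pi\colon Y\to B$ be a morphism of systems with $\dim Y\le N$. If the test controls lift, then every control lifts. In particular, if all polynomial controls of degree at most $d(N)$ are complete on $Y$, then all $L^1$ controls are complete.*

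The fields need not span the tangent bundle, and $Y$ need not be Stein, Kähler or algebraic. We have not optimized $d(N)$. Section 7 shows that any valid bound is at least $\log_2N-O(1)$.

The proof divides $Y$ locally by a maximal invariant foliation. If the transverse Lie algebra is finite-dimensional, the transverse motion is an equation on a Lie group, and we conclude by induction. The main work is to exclude an infinite-dimensional transverse algebra (§5). Such an algebra contains fields vanishing to high order. From these, $L^2$ estimates produce transverse coordinates of very slow growth. A Nevanlinna estimate then forces a family of iterated automorphisms to be bounded, which is impossible.

## 2. Quoted results

Write $\exp(tX_i)$, $t\in\mathbb C$, for the time-one map of the constant control $te_i$. A *word* is a partially defined composite $\exp(t_lX_{i_l})\circ\dots\circ\exp(t_1X_{i_1})$.

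**(Q1) Orbits** (Nagano, Chow–Rashevskii; see [Na, Su]). A Lie algebra $\mathfrak L$ of holomorphic vector fields partitions a complex manifold into *orbits*. These are connected, injectively immersed complex submanifolds with tangent spaces $\mathfrak L(y)=\{Z(y):Z\in\mathfrak L\}$. Suppose $\mathfrak L$ is generated by the $X_i$. Then trajectories stay in orbits, and any two points of an orbit are joined by a word. For each $y$ there is a word whose value at $y$, as a function of the times, is a submersion to the orbit at some point.

We call a system *transitive* if it consists of one orbit.

**(Q2) Cartan's classification** ([Ca]; proofs in [GQS, Gu]). Consider a closed, infinite-dimensional, transitive Lie algebra of formal vector fields on $\mathbb C^n$ whose isotropy subalgebra is maximal. In suitable formal coordinates it consists of all fields, or of those preserving the standard volume or symplectic form (exactly, or up to a constant factor), or of those preserving the standard contact structure.

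**(Q3) Domains of existence** (Cartan–Thullen, Oka; see [JP]). Fix an index set. Consider germs at points of $\mathbb C^l$ of families of holomorphic functions with this index set, all members being defined on a common neighbourhood. Each connected component of the space of these germs is a Stein Riemann domain over $\mathbb C^l$.

**(Q4) The $\bar\partial$ equation** (Hörmander; in this form Demailly [De]). Let $\psi\not\equiv-\infty$ be plurisubharmonic on a connected Stein Riemann domain. Let $\eta$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form. Suppose $\psi$ is smooth and strictly plurisubharmonic near $\operatorname{supp}\eta$. Then $\bar\partial v=\eta$ has a solution with $\int|v|^2e^{-\psi}\,dV<\infty$, where $dV$ is Lebesgue measure.

**(Q5) Extension** (Ohsawa–Takegoshi [OT]). Let $S$ be Stein, $\psi$ plurisubharmonic on $S$, and $w$ a holomorphic function without critical points. Let $\alpha$ be a holomorphic form of top degree on $\{w=0\}$ with $\int e^{-\psi}|\alpha\wedge\bar\alpha|<\infty$. Then $\alpha\wedge dw$ extends to a holomorphic form $\beta$ on $S$ with $\int e^{-\psi}(1+|w|^2)^{-2}|\beta\wedge\bar\beta|<\infty$.

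**(Q6) The logarithmic derivative** (Nevanlinna; [Ha, Lemma 2.3]). Let $m(r,f)$ be the mean of $\log^+|f|$ on $|z|=r$. Let $f$ be holomorphic near $|z|\le R$ with $f(0)\ne0$. For $r<R$ in a fixed compact subinterval of $(0,\infty)$,
$$m(r,f'/f)\le C\Big(1+\log^+m(R,f)+\log^+\log^+\frac1{|f(0)|}+\log^+\frac1{R-r}\Big),$$
where $C$ depends only on the subinterval.

## 3. Geometric lemmas

From now on $\mathfrak L$ is the complex Lie algebra generated by $X_1,\dots,X_k$.

**Lemma 1.** *Let a Lie algebra act holomorphically on $P$ and on $Y$, where $Y$ is simply connected and is a single orbit. Let $\varpi\colon P\to Y$ be equivariant. Suppose that integral curves of each element of the algebra lift from $Y$ to $P$ with any initial point. If every element vanishing at $\varpi(z)$ vanishes at $z$, then $\varpi$ has an equivariant holomorphic section through $z$.*

*Proof.* The orbit $O$ of $z$ has dimension $\dim Y$, and $O\to Y$ is a local biholomorphism. Given $y\in Y$, choose elements $Z_i$ forming a basis of $T_yY$. The chart $t\mapsto\exp(\sum t_iZ_i)(y)$ on a small ball is evenly covered, because its radial curves lift in both directions. So $O\to Y$ is a covering, hence an isomorphism. ∎

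**Lemma 2.** *Let $\pi\colon Y\to B$ be a morphism of transitive systems for which constant controls lift. Then $\pi$ is a surjective submersion. A word $g$ defined at $x\in B$ maps the fibre $Y_x$ biholomorphically onto $Y_{g(x)}$. For $p\in Y$ and $b=\pi(p)$ the following hold.*

*(a) Over a ball $B_1\ni b$ there is a trivialization $\tau\colon B_1\times Y_b\to\pi^{-1}(B_1)$ with $\tau(b,\cdot)=\mathrm{id}$, such that $\tau(x,\cdot)$ is a word whose times are holomorphic in $x$.*

*(b) For each $v\in T_pY_b$ there is a holomorphic family of words $\psi_\lambda\colon Y_b\to Y_b$, for $\lambda$ near $0\in\mathbb C$, with $\psi_0=\mathrm{id}$ and $\partial_\lambda\psi_\lambda(p)|_{\lambda=0}=v$.*

*Proof.* The first assertions follow from (Q1) by lifting words and their inverses. Take a word $g_t$ such that $t\mapsto g_t(p)$ is a submersion at $t^0$. Restrict $g_{t^0}^{-1}g_t$ to a slice through $t^0$. This gives words $g^y$, holomorphic in $y$ near $p$, with $g^y(p)=y$ and $g^p=\mathrm{id}$. They are defined on all of $Y_b$. For (a), let $y$ run through a local section of $\pi$. For (b), let $y$ run through a disc in $Y_b$ tangent to $v$. ∎

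An *invariant foliation* is an integrable holomorphic subbundle $\mathcal F\subset TY$ preserved by $\mathfrak L$. Put
$$\mathfrak l_y=\{Z\in\mathfrak L: Z(y)\in\mathcal F_y\}.$$

**Lemma 3.** *Let $Y$ be transitive and simply connected, and let $p\in Y$. Then $\mathcal F\mapsto\mathfrak l_p$ is a bijection, preserving inclusions in both directions, from invariant foliations to subalgebras of $\mathfrak L$ containing the isotropy algebra of $p$.*

*Proof.* Invariant subbundles, and inclusions among them, are determined by their fibres at $p$. If $\mathfrak l$ is a subalgebra containing the isotropy algebra, then the isotropy algebra preserves $\mathfrak l(p)$. Lemma 1, applied to the Grassmann bundle, extends $\mathfrak l(p)$ to an invariant subbundle.

Let $\mathcal F$ be any invariant subbundle, and let $\theta$ be a local $1$-form annihilating it. For $Z,Z'\in\mathfrak l_p$, invariance gives $Z(\theta(Z'))=\theta([Z,Z'])$ at $p$. Hence $d\theta(Z,Z')=\theta([Z,Z'])$ at $p$. So the Frobenius tensor vanishes at $p$, and therefore everywhere, exactly when $\mathfrak l_p$ is a subalgebra. ∎

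**The standard situation** consists of the following data.

- A morphism $\pi\colon Y\to B$ of transitive systems, with $\dim Y\le N$, for which the test controls lift. Here $B$ is a ball or a point, $Y$ and all fibres are connected and simply connected, and the fibres have positive dimension.
- An invariant foliation $\mathcal F\subsetneq\ker d\pi$ that is maximal with this property. We allow $\mathcal F=0$.

Put $\mathcal N=TY/\mathcal F$ and $n=\operatorname{rank}(\ker d\pi/\mathcal F)\ge1$. For $x\in B$ let $\mathfrak L^x\subset\mathfrak L$ be the subalgebra of fields tangent to $Y_x$. It acts transitively on $Y_x$. Let
$$\mathfrak a_x\subset\mathfrak n_x\subset H^0(Y_x,\mathcal N)$$
be the images of $\mathfrak L^x$ and $\mathfrak L$. Then $\mathfrak a_x$ consists of the elements of $\mathfrak n_x$ with values in $\ker d\pi/\mathcal F$, and it has codimension $\dim B$ in $\mathfrak n_x$.

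For $p\in Y_x$, the identity theorem identifies $\mathfrak a_x$ with a transitive Lie algebra of germs of vector fields on the local leaf space $(\mathbb C^n,0)$ of $\mathcal F|_{Y_x}$ at $p$. Its isotropy subalgebra is the image of $\mathfrak l_p$, which is maximal by Lemma 3.

**Lemma 4.** *In the standard situation the following hold.*

*(a) If $\mathfrak a_x$ is finite-dimensional for one $x$, then it is so for all $x$, and $g^*\mathfrak n_{g(x)}=\mathfrak n_x$ for every word $g$ defined at $x$.*

*(b) If $y(s)$ and $y'(s)$ are trajectories of the same control, then $\mathfrak l_{y(s)}=\mathfrak l_{y'(s)}$ holds for all $s$ or for none.*

*Proof.* (a) For $Z\in\mathfrak L$, the class of $\exp(tX_i)^*Z$ in $H^0(Y_x,\mathcal N)$ is holomorphic in $t$ on a star-shaped open set. Its Taylor coefficients at $0$ lie in $\mathfrak n_x$, which is finite-dimensional and hence closed. So the class lies in $\mathfrak n_x$ for all such $t$. Apply this to successive factors of a word and of its inverse, and use the transitivity of $B$.

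(b) Apply (Q1) to the diagonal system on $Y\times Y$. Its flow preserves the tangent spaces of the orbit and the bundle $\mathcal F\oplus\mathcal F$. So the rank of $\mathfrak L\to\mathcal N_{y(s)}\oplus\mathcal N_{y'(s)}$ is constant. This rank equals $\operatorname{rank}\mathcal N$ exactly when $\mathfrak l_{y(s)}=\mathfrak l_{y'(s)}$. ∎

**Lemma 5.** *Let $\mathfrak a$ be an infinite-dimensional transitive Lie algebra of germs of holomorphic vector fields on $(\mathbb C^n,0)$ with maximal isotropy subalgebra. There are linear coordinates $y$ with the following property. For each $i$ and each $\nu\ge1$, some element of $\mathfrak a$ vanishes to order $\nu$ and has a component equal to $y_i^\nu+O(|y|^{\nu+1})$.*

*Proof.* The formal closure of $\mathfrak a$ has the same finite jets as $\mathfrak a$. It is the sum of $\mathfrak a$ and its own isotropy subalgebra, so that isotropy subalgebra is again maximal, and (Q2) applies. The leading term of a field depends only on the linear part of the coordinates. It therefore suffices to check the standard algebras.

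In the algebra of all fields use $y_i^\nu\partial_i$. In the volume cases use $y_i^\nu\partial_j$ with $j\ne i$. In the symplectic cases use $y_i^\nu\partial_j$ with $y_j$ conjugate to $y_i$. For the contact form $dz-\sum p_i\,dq_i$ use
$$q_i^\nu\partial_{p_i}+\tfrac{1}{\nu+1}q_i^{\nu+1}\partial_z,\qquad p_i^\nu\partial_{q_i}+\tfrac{\nu}{\nu+1}p_i^{\nu+1}\partial_z,\qquad z^\nu\partial_z+\nu z^{\nu-1}\sum_ip_i\partial_{p_i}.\qquad∎$$

On $Y\times J$ define
$$D=X_{a_0}+\sum_{j<d}\sum_i a_{j+1}^i\frac{\partial}{\partial a_j^i},\qquad V_i=\frac{\partial}{\partial a^i_d},\qquad P_{ij}=\operatorname{ad}_D^jX_i .$$
The $Y$-component of $e^{tD}(y,a)$ is the endpoint of the trajectory from $y$ of the control $s\mapsto t\,u_a(ts)$. Direct calculation gives
$$\operatorname{ad}_D^{\,d+1}V_i=(-1)^{d+1}X_i.\tag{1}$$
For $j\le d$, the field $P_{ij}$ is an $\mathfrak L$-valued polynomial in $a_0,\dots,a_{j-1}$. In particular it does not depend on $a_d$.

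The next lemma is a jet version of the generic nonsingularity of controls, as in Sontag [So] and Coron [Co].

**Lemma 6.** *Let $\dim Y\le N$ and $\mu=\mu(N)$. There is a point $(p,a^*)\in Y\times A$ such that the $\mu$-jets at $p$ of the fields $P_{ij}(a^*)$, $j\le d$, span the space of $\mu$-jets at $p$ of elements of $\mathfrak L$.*

*Proof.* Let $U\subset Y$ be a coordinate ball, and let $K$ be the field of meromorphic functions on $U\times J$. The meromorphic sections over $U\times J$ of the jet bundle $J^\mu(TY)$ form a $K$-vector space of dimension at most $d$. The Lie derivatives $\nabla_i$ along $X_i$ and the operators $\partial/\partial a_j^i$ act on this space and satisfy the Leibniz rule. So does
$$\nabla_D=\sum_i a_0^i\nabla_i+\sum_{j<d}\sum_i a^i_{j+1}\,\partial/\partial a^i_j.$$
We have $\nabla_i\,j^\mu Z=j^\mu[X_i,Z]$ and $\nabla_D\,j^\mu P_{ij}=j^\mu P_{i,j+1}$.

The spaces $\operatorname{span}_K\{j^\mu P_{ij}:j\le l\}$ increase with $l$, and become stationary as soon as two consecutive ones agree. Hence $\mathcal M=\operatorname{span}_K\{j^\mu P_{ij}:j\le d\}$ is stable under $\nabla_D$. It is stable under $\partial/\partial a_d^i$, because its generators do not depend on $a_d$. Taking commutators with $\nabla_D$ shows that it is stable under $\partial/\partial a^i_{d-1},\dots,\partial/\partial a^i_0$, and finally under $\nabla_i$.

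Thus $\mathcal M$ contains $j^\mu Z$ for every $Z\in\mathfrak L$. The conclusion holds wherever the generators of $\mathcal M$ have maximal rank, which is a dense open subset of $U\times J$. ∎

## 4. Analytic lemmas

The first lemma uses singular weights in the manner of Hörmander, Bombieri and Skoda. High-order vanishing at one point allows a small exponent in the global estimate.

**Lemma 7.** *Let $S$ be a connected Stein Riemann domain over $\mathbb C^{n'}\times\mathbb C^n$, with coordinates $(w,\varphi)$, and let $o\in S$ lie over $0$. Let $F=(F_0,\dots,F_{2n})$ be holomorphic on $S$, with $F_0$ nowhere zero. Suppose that on $\{w=0\}$ near $o$,*
$$F_i/F_0=\varphi_i+O(|\varphi|^2),\qquad F_{n+i}/F_0=\varphi_i^\nu+O(|\varphi|^{\nu+1})\qquad(1\le i\le n).$$
*Let $\delta>0$ and the integer $\kappa\ge0$ satisfy $\delta\nu\ge2(n+\kappa)$. Then for every polynomial $Q(\varphi)$ there is a holomorphic function $f$ on $S$ such that $f=Q+O(|\varphi|^{\kappa+1})$ on $\{w=0\}$ near $o$, and*
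$$\int_S|f|^2\,|F|^{-2\delta}\prod_j(1+|w_j|^2)^{-2}\,dV<\infty .$$

*Proof.* Let $S_0$ be the component of $\{w=0\}$ through $o$. On $S_0$ put
$$\psi=\delta\log|(F_{n+1},\dots,F_{2n})|+\delta\log|F|.$$
This function is plurisubharmonic, and $e^{-\psi}\ge|F|^{-2\delta}$. On a punctured neighbourhood of $o$ it is smooth and strictly plurisubharmonic, and $e^{-\psi}$ is comparable to $|\varphi|^{-\delta\nu}$.

Let $\chi$ be a cutoff function with small support, equal to $1$ near $o$. By (Q4), solve $\bar\partial v=\bar\partial(\chi Q)$ with $\int|v|^2e^{-\psi}dV<\infty$. Near $o$ the function $v$ is holomorphic, and integrability forces its order of vanishing to exceed $\delta\nu/2-n\ge\kappa$. So $\chi Q-v$ is holomorphic on $S_0$, has the required jet, and is square integrable against $|F|^{-2\delta}$.

Extend it by zero to the other components of $\{w=0\}$. Then apply (Q5) once for each $w_j$, starting with the weight $\delta\log|F|^2$ and adding $2\log(1+|w_j|^2)$ to the weight after each step. ∎

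Fix $r_0>0$. Let $F$ be a tuple of holomorphic functions on the polydisc $\{|\zeta_j|<r_0\}$. Write $m(r,F)$ for the mean of $\log^+\max_i|F_i|$ over the torus $\{|\zeta_j|=r\}$. Torus means of plurisubharmonic functions increase in each radius. Write $F^{[l]}$ for the tuple of all partial derivatives of $F$ of order at most $l$.

**Lemma 8.** *Let $r_0/2\le r<R<r_0$, and let $F,\tilde F$ be holomorphic tuples on the polydisc.*

*(a) For each $l$,*
$$m(r,F^{[l]})\le m(r,F)+C\Big(1+\log^+m(R,F)+\log^+\frac1{R-r}\Big).$$

*(b) If $\delta>0$ and $\int|\tilde F|^2(1+|F|)^{-2\delta}\,dV\le C_0$, then*
$$m(r,\tilde F)\le\delta\, m(R,F)+C\Big(1+\log^+\frac1{R-r}\Big).$$

*The constants depend only on $r_0,l,\delta,C_0$ and the numbers of variables and components.*

*Proof.* (a) Add $0$ or $2$ to a component of $F$ to obtain a function $f$ with $|f(0)|\ge1$. Then
$$|\partial_1f|\le3\max(1,\max_i|F_i|)\,|\partial_1f/f|.$$
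Apply (Q6) to $f(\cdot,\zeta')$ and average over $\zeta'$ in the torus of radius $r$, using the concavity of $\log(1+x)$. The mean of $m(R,f(\cdot,\zeta'))$ is at most $m(R,f)$. The same holds for the mean of $\log^+(1/|f(0,\zeta')|)$, because the mean of $\log|f(0,\zeta')|$ is at least $\log|f(0)|\ge0$.

So the mean of $\log^+|\partial_1f/f|$ is bounded by the stated error term. Summing these errors over all components and variables proves the case $l=1$. The general case follows by induction, using the intermediate radius $(r+R)/2$.

(b) Let $\Sigma=\{r<|\zeta_j|<R\text{ for all }j\}$. By Jensen's inequality, the mean over $\Sigma$ of $\log\big((1+|\tilde F|^2)(1+|F|)^{-2\delta}\big)$ is at most $\log(1+C_0/\operatorname{vol}\Sigma)$. By monotonicity of torus means, it is at least $2m(r,\tilde F)-2\delta\,m(R,F)-C$. ∎

The coefficient of $m(r,F)$ in (a) is $1$ for every $l$. This will be essential.

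## 5. Rigidity

**Proposition 9.** *In the standard situation, every $\mathfrak a_x$ is finite-dimensional.*

*Proof.* Choose $(p,a^*)$ by Lemma 6, and put $b=\pi(p)$. By Lemma 4(a) it suffices to derive a contradiction from $\dim\mathfrak a_b=\infty$. Put
$$\varepsilon=\frac1{2n(n+1)},\qquad \nu_1=4n(n+1)^2,\qquad \nu_2=2(n+\nu_1).$$
Then $\varepsilon\nu_1=2(n+1)$ and $\nu_2\le\mu(N)$.

**Step 1. Transverse functions that do not depend on $a_d$.**

Let $x$ be affine coordinates on $B$ centred at $b$. Complete them to coordinates $(x,y)$ on the local leaf space of $\mathcal F$ at $p$, with $y$ as in Lemma 5 for $\mathfrak a_b$. Write $a=(a',a_d)\in J'\times\mathbb C^k$, and put $w=(x,\,a'-a^{*\prime})$.

Let $\mathfrak v$ be the complex span of the $P_{ij}$ with $j\le d$. Its elements may be regarded as fields on $Y\times J'$. Let $e=\operatorname{rank}\mathcal N=\dim B+n$. By Lemma 6 there are $Z_1,\dots,Z_e\in\mathfrak v$ whose classes in $\mathcal N$ at $(p,a^*)$ are the coordinate vectors $\partial_x,\partial_y$. For $Z\in\mathfrak L\cup\mathfrak v$ write
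$$Z\equiv\sum_lc_l(Z)\,Z_l\pmod{\mathcal F}.$$
The $c_l(Z)$ are meromorphic functions on $Y\times J'$. They are constant along the leaves of $\mathcal F$, because all these fields preserve $\mathcal F$.

Apply Lemma 5 with $\nu=1$ and $\nu=\nu_2$, and match the $\mu$-jets of the resulting fields by Lemma 6. Among the $c_l(Z)$ with $Z\in\mathfrak v$ we find functions $\varphi_1,\dots,\varphi_n$ and $h_1,\dots,h_n$ such that, on $\{w=0\}$ near $p$,
$$\varphi_i=y_i+O(|y|^2),\qquad h_i=y_i^{\nu_2}+O(|y|^{\nu_2+1}).$$
Define
$$F_0=(dx\wedge d\varphi)(Z_1,\dots,Z_e),\qquad F=F_0\cdot(1,\varphi,h),$$
where $dx\wedge d\varphi$ is the product of all the $dx_i$ and $d\varphi_i$. By Cramer's rule, every component of $F$ is the value of $dx\wedge d\varphi$ on an $e$-tuple of elements of $\mathfrak v$.

**Step 2. A Stein domain and two $L^2$ estimates.**

Let $\Omega\subset Y\times J'$ be the set where $Z_1,\dots,Z_e$ form a frame of $\mathcal N$ and $F_0\ne0$. It contains $(p,a^{*\prime})$. Its complement is analytic, so $\Omega$ is connected. On $\Omega$ the map $(w,\varphi)$ is a submersion with kernel $\mathcal F$.

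Consequently the functions $F_0$, $1/F_0$ and all $c_l(Z)$, $Z\in\mathfrak L\cup\mathfrak v$, are locally functions of $(w,\varphi)$, on a common neighbourhood. Taking the germ of this family gives, by (Q3), a holomorphic map $j\colon\Omega\to S$ to a connected Stein Riemann domain with coordinates $(w,\varphi)$. Each function of the family comes from a holomorphic function on $S$, which we denote by the same letter. In particular $F_0$ has no zeros on $S$.

An element $Z\in\mathfrak L$ lies in $\mathfrak l_{p'}$ exactly when all $c_l(Z)$ vanish at $(p',a')$. Therefore
$$j(p',a')=j(p'',a')\quad\Longrightarrow\quad\mathfrak l_{p'}=\mathfrak l_{p''}.\tag{2}$$

Put $o=j(p,a^{*\prime})$ and $dV'=\prod_i(1+|w_i|^2)^{-2}dV$. Apply Lemma 7 to $F$ with $(\delta,\nu,\kappa)=(1,\nu_2,\nu_1)$. We obtain a holomorphic tuple $q=(q_1,\dots,q_{2n})$ on $S$ whose $\nu_1$-jet at $o$ along $\{w=0\}$ is that of $(\varphi_1,\dots,\varphi_n,\varphi_1^{\nu_1},\dots,\varphi_n^{\nu_1})$, and which satisfies
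$$\int_S|q|^2|F|^{-2}\,dV'<\infty.\tag{3}$$
Apply Lemma 7 again, now to $(1,q)$ with $(\delta,\nu,\kappa)=(\varepsilon,\nu_1,1)$. We obtain $f=(f_0,\dots,f_n)$ whose $1$-jet at $o$ along $\{w=0\}$ is that of $(1,\varphi_1,\dots,\varphi_n)$, and which satisfies
$$\int_S|f|^2(1+|q|^2)^{-\varepsilon}\,dV'<\infty.\tag{4}$$

**Step 3. A sequence of families of automorphisms.**

Choose $v\in T_pY_b\setminus\mathcal F_p$. With $\tau$ and $\psi_\lambda$ from Lemma 2, put
$$\Psi_\lambda=\tau\circ(\mathrm{id}\times\psi_\lambda)\circ\tau^{-1}.$$
This is an automorphism of $\pi^{-1}(B_1)$. It preserves each fibre and acts on it by a word, so it preserves $\mathcal F$. Let it act trivially on $J$.

Let $\mathcal T\subset\Omega\times\mathbb C^k$ be a small transversal to $\mathcal F$ through $(p,a^*)$, with coordinates $z=(w,\,a_d-a_d^*,\,\varphi)$. For $\ell=1,2,\dots$ let $\Psi_\lambda^\ell$ be the $\ell$-th iterate, and define
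$$\Theta(\zeta)=e^{tD}\big(\Psi_\lambda^{\ell}(z)\big),\qquad \zeta=(\lambda,t,z).$$

The projection of $\Theta$ to $B\times J$ does not depend on $\ell$ or $\lambda$. Since the test controls lift, there is an $r_0>0$, independent of $\ell$, such that $\Theta$ is defined and holomorphic near the closed polydisc of radius $r_0$. **From now on, constants $C$ are independent of $\ell$.**

For a holomorphic field $Z$ on $Y\times J$, let $\widehat Z(\zeta)$ be the class modulo $\mathcal F$ of $(e^{tD}\Psi_\lambda^\ell)^*Z$ at $z$, written in the coordinates $z$. This is a holomorphic tuple near the closed polydisc, and
$$\partial_t\widehat Z=\widehat{[D,Z]}.\tag{5}$$
The fields $V_i$ and the elements of $\mathfrak v$ project to $B\times J$. For these fields, the $x$- and $a$-components of $\widehat Z$ are therefore bounded by $C$. For $Z\in\mathfrak v$ the $a$-components vanish. Put
$$\widehat V=(\widehat V_1,\dots,\widehat V_k),\qquad T(r)=m(r,\widehat V).$$

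**Step 4. Pulling back the estimates.**

The composite $\theta=(j\times\mathrm{id})\circ\Theta$ takes values in $S\times\mathbb C^k$. It is defined outside an analytic subset of the polydisc that does not contain the origin.

We claim that $\theta(\lambda,t,\cdot)$ is injective where it is defined. Two points of $\mathcal T$ with the same image lie over the same point of $B\times J$. Their $Y$-components $p',p''$ are thus moved by the same word and then by the same control. By (2) and Lemma 4(b), $\mathfrak l_{p'}=\mathfrak l_{p''}$. The numbers $c_l(Z)(p',a')$ are the coordinates of $Z(a')$ in the basis $Z_l(a')$ of $\mathfrak L/\mathfrak l_{p'}$, and likewise for $p''$. So the two points have the same $\varphi$-coordinates, and they coincide.

Let $\operatorname{Jac}$ be the Jacobian determinant of $\theta$ with respect to $z$, and put
$$\sigma=(F\circ\theta)/\operatorname{Jac},\qquad \hat q=q\circ\theta,\qquad \hat f=(f\circ\theta)\operatorname{Jac}.$$
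The flow of $D$ acts on $J$ linearly with determinant $1$. Hence each component of $\sigma$ is the determinant of the $(x,\varphi)$-components of $e$ tuples $\widehat Z$ with $Z\in\mathfrak v$. In particular $\sigma$ is holomorphic near the closed polydisc. The $x$-rows of these determinants are bounded, and there are $n$ further rows. By (1) and (5),
$$|\sigma|\le C\big(1+|\widehat V^{[2d+1]}|\big)^n.\tag{6}$$

The coordinates $w$ and $a_d$ are bounded on the image of $\theta$, independently of $\ell$. Use injectivity to change variables in (3) and (4) for fixed $(\lambda,t)$, and then integrate over $(\lambda,t)$. This gives
$$\int|\hat q|^2|\sigma|^{-2}\,dV\le C,\qquad\int|\hat f|^2(1+|\hat q|^2)^{-\varepsilon}\,dV\le C.\tag{7}$$
Locally square integrable holomorphic functions extend across proper analytic subsets. So $\hat q$, and then $\hat f$, extend holomorphically to the open polydisc.

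**Step 5. A uniform bound.**

Let $r_0/2\le r<r_1<r_2<r_3<R<r_0$, with $r,r_1,r_2,r_3,R$ equally spaced. Let $\mathrm{Err}$ denote any quantity bounded by $C\big(1+\log^+T(R)+\log^+\frac1{R-r}\big)$. From (6), (7) and Lemma 8 we obtain, in turn,
$$
\begin{aligned}
m(r_3,\sigma)&\le nT(R)+\mathrm{Err},\\
m(r_2,\hat q)&\le nT(R)+\mathrm{Err},\\
m(r_1,\hat f)&\le\varepsilon nT(R)+\mathrm{Err},\\
m(r,\hat f^{[1]})&\le\varepsilon nT(R)+\mathrm{Err}.
\end{aligned}\tag{8}
$$

Next we bound $\widehat V$ in terms of $\hat f$. The ratios $f_l/f_0$ are constant along $\mathcal F$ and do not depend on $a_d$, so each $V_i$ annihilates them. Therefore $\widehat V_i$, acting as a derivation in $z$, annihilates $\hat f_l/\hat f_0$. In other words, the vector $\widehat V_i\hat f$ is proportional to $\hat f$. Put
$$\Delta=\det(\hat f,\partial_{\varphi_1}\hat f,\dots,\partial_{\varphi_n}\hat f).$$
Let $\widehat V_i'$ be the part of $\widehat V_i$ in the $x$- and $a$-directions, which is bounded. By Cramer's rule, $\Delta$ times the $\varphi_l$-component of $\widehat V_i$ is the determinant obtained by replacing the column $\partial_{\varphi_l}\hat f$ with $-\widehat V_i'\hat f$. Hence
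$$|\Delta|\,(1+|\widehat V|)\le C\big(1+|\hat f^{[1]}|\big)^{n+1}.$$

For $\lambda=t=0$ the map $\Theta$ is the inclusion of $\mathcal T$, so $\Delta(0)=1$. The torus means of $\log|\Delta|$ are therefore nonnegative. With (8) we get
$$T(r)\le(n+1)\,m(r,\hat f^{[1]})+C\le\tfrac12T(R)+\mathrm{Err}.$$
Absorbing the term $\log^+T(R)$ gives
$$T(r)\le\tfrac34T(R)+C+C\log^+\frac1{R-r}\qquad(r_0/2\le r<R<r_0).$$
Iterate this along the radii $r_0(1-2^{-i})$, $i\ge1$. For fixed $\ell$ the function $T$ is bounded on $[0,r_0)$, so the remainder tends to zero, and
$$T(r_0/2)\le C\sum_{i\ge1}i\,(3/4)^{i-1}.$$
By the Poisson inequality, $|\widehat V|\le C$ on the polydisc of radius $r_0/4$, for all $\ell$.

**Step 6. The contradiction.**

We finish with the iteration argument familiar from H. Cartan's uniqueness theorem. Let $\xi=\partial_\lambda\Psi_\lambda|_{\lambda=0}$. By (1) and (5),
$$\partial_\lambda\partial_t^{\,d+1}\widehat V_i\big|_{\lambda=t=0}=(-1)^{d+1}\,\ell\,[\xi,X_i]\pmod{\mathcal F}.$$
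By Cauchy's estimates, the left side is bounded near $z=0$ independently of $\ell$. Hence $[\xi,X_i]\equiv0$ modulo $\mathcal F$ there.

The field $\xi$ preserves $\mathcal F$ and is tangent to the fibres of $\pi$. On the local leaf space at $p$ it commutes with every $X_i$, and so with $\mathfrak L$. Its restriction $\bar\xi$ to $\{x=0\}$ therefore commutes with $\mathfrak a_b$. It follows that the linear part of every element of $\mathfrak a_b$ vanishing at $0$ annihilates $\bar\xi(0)$. Lemma 5 with $\nu=1$ gives $\bar\xi(0)=0$. But $\xi(p)=v\notin\mathcal F_p$, a contradiction. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

Let $u$ be a control and let $y\in Y$. Suppose that the trajectory $\beta$ from $\pi(y)$ exists on $[0,1]$. We use induction on the dimension of the orbit of $y$ minus the dimension of the orbit of $\pi(y)$, over all morphisms satisfying the hypothesis. By rescaling time, the inductive statement applies to any compact interval.

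Suppose that the trajectory $\gamma$ from $y$ is defined on $[0,s_*)$ with $s_*\le1$. It suffices to extend $\gamma$ to $s_*$. In doing so we may discard any initial segment. Put $b=\beta(s_*)$.

*Reduction to the standard situation.* Replace $Y$ and $B$ by the orbits of $y$ and $\pi(y)$. By Lemma 2(a) we may then shrink $B$ to a ball around $b$ over which $\pi$ is trivial. Replace $Y$ by the universal cover of the component containing $\gamma$, and lift $\gamma$ to it. The test controls still lift after each of these changes.

If the fibres are points, then $\pi$ is an isomorphism and we are done. Otherwise choose a maximal $\mathcal F$, so that we are in the standard situation. By Proposition 9, $\mathfrak a=\mathfrak a_b$ is finite-dimensional.

*A developing map on the fibre.* Choose $p\in Y_b$, and let $\mathfrak a^0\subset\mathfrak a$ be the image of $\mathfrak l_p$. Let $L$ be the simply connected complex Lie group with Lie algebra $\mathfrak a$, and let $L^0$ be the connected subgroup with Lie algebra $\mathfrak a^0$.

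The subgroup $L^0$ is closed. Indeed, the maximal subalgebra $\mathfrak a^0$ is either its own normalizer or an ideal. In the first case $L^0$ is the identity component of the normalizer of $\mathfrak a^0$ in $L$. In the second case $\mathfrak a^0=0$, because $\mathfrak a$ acts transitively and faithfully.

Let $\mathfrak L^b$ act on the $n$-dimensional manifold $Q=L/L^0$ through $\mathfrak a$. Lemma 1, applied to $Y_b\times Q\to Y_b$, gives an equivariant map $\operatorname{dev}\colon Y_b\to Q$ that takes $p$ to the identity coset. It is a submersion. The kernel of its differential equals $\mathcal F$ at $p$, and hence everywhere by invariance.

*A larger base.* Take $\tau\colon B_1\times Y_b\to\pi^{-1}(B_1)$ from Lemma 2(a), and write
$$\tau^*X_i=X_i^B+W_i(x),$$
where $W_i(x)$ is a vector field on $Y_b$. Let $g=\tau(x,\cdot)$ have factors $\exp(t_j(x)X_{i_j})$, and let $g_j$ be the composite of the first $j$ factors. The chain rule gives
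$$W_i(x)=\Big(g^*X_i-\sum_j(X_i^Bt_j)(x)\;g_j^*X_{i_j}\Big)\Big|_{Y_b}.$$
By Lemma 4(a), the class $\overline W_i(x)$ of this field modulo $\mathcal F$ lies in $\mathfrak n_b$. The field is tangent to $Y_b$, so $\overline W_i(x)\in\mathfrak a$. This class depends holomorphically on $x$.

The fields $X_i^B+\overline W_i(x)$ make $B'=B_1\times Q$ a system, and
$$\pi'=(\mathrm{id}\times\operatorname{dev})\circ\tau^{-1}\colon\ \pi^{-1}(B_1)\longrightarrow B'$$
is a submersive morphism. The test controls lift for $\pi'$, because a trajectory in $B'$ projects to a trajectory in $B_1$.

Near $s_*$, the $Q$-component of $\pi'\gamma$ is driven by the integrable $\mathfrak a$-valued function $\sum_iu_i(s)\overline W_i(\beta(s))$. The corresponding invariant equation on $L$ has a solution up to and including $s_*$, because invariant metrics on $L$ are complete. So $\pi'\gamma$ extends to $s_*$.

The orbit of $\pi'\gamma$ is open in $B'$, so it has dimension $\dim B+n>\dim B$. By induction, $\gamma$ extends to $s_*$. ∎

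### Proof of Theorem A

Let $X_1,\dots,X_N$ be the constant vector fields on $E$ corresponding to a basis of $\mathfrak g$. We first recall Clifton's criterion: (1) holds if and only if every control is complete. If the metric is complete, trajectories have finite length and therefore extend. If it is not, Hopf–Rinow gives an inextendible geodesic $\gamma\colon[0,1)\to E$, and the bounded control $\omega(\dot\gamma)$ is not complete.

This criterion and Theorem B give (1)⇔(5). The implications (2)⇒(3)⇒(4) are trivial.

*(1)⇒(2).* This is McKay's argument. Let $c\colon C\to M_0$ be holomorphic, with $C$ simply connected. Let $U\subset C$ be a coordinate disc with a holomorphic section $s$ of $c^*E_0$. Developments over $U$ correspond to holomorphic solutions $\gamma\colon U\to E$ of $\gamma^*\omega=s^*\omega_0$.

Given any initial condition, solve this equation along straight segments in $U$, which is possible by (1). The result is holomorphic in the endpoint. It solves the equation near the initial point, and hence on all of $U$. So germs of developments form a covering space of $C$. This covering is trivial, which proves (2).

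*(4)⇒(1).* Fix $e_0\in E_0$. Choose $A$ and $\rho$ such that, for $a\in A$ and $|t|<\rho$, we have $u_a(t)\notin\mathfrak h$ and the solution of
$$\omega_0(\gamma_0')=u_a,\qquad\gamma_0(0)=e_0$$
exists. Then $\gamma_0$ projects to an immersed disc in $M_0$. Developing this disc gives a solution of $\omega(\gamma')=u_a$ on $|t|<\rho$ through any point of $E$. So the controls $s\mapsto t\,u_a(ts)$ are complete.

For a constant $u\notin\mathfrak h$, the same argument defines the flow of $X_u$ on all of $E$ for a uniform positive time. Hence $X_u$ is complete. For $u\in\mathfrak h$ the flow is given by the action of $H$. Thus all test controls are complete, and Theorem B gives (1). ∎

## 7. Sharpness

A coframing is a Cartan geometry with trivial structure group, so the following examples bear directly on Theorem A.

**Example 1: constant velocities do not suffice.** On $\mathbb C^3$ consider the holomorphic frame
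$$X_1=e^z\partial_{y_1}-y_2\partial_z,\qquad X_2=e^z\partial_{y_2}+y_1\partial_z,\qquad X_3=\partial_z.$$
For constant $u$, the quantity $\dot z=u_2y_1-u_1y_2+u_3$ is constant along trajectories. So $z$ is affine in time, $y$ is found by integration, and $X_u$ is complete.

For $u(t)=(1,t,0)$, any solution of $z'''=e^z$ gives a trajectory, with $y_1=z''$ and $y_2=tz''-z'$. The solution $z=\log6-3\log(1-t)$ blows up at $t=1$. Thus completeness of the constant vector fields cannot be added to the list in Theorem A.

**Example 2: the degree must grow with the dimension.** Let $k\ge2$ and $V=\mathbb C^k$. On $V\times\bigoplus_{j=1}^k\Lambda^jV$ use coordinates $(x,y_1,\dots,y_k)$, and put $z=y_k\in\Lambda^kV=\mathbb C$. The equations
$$\dot x=v,\qquad \dot y_1=z^2v+w_1,\qquad \dot y_{j+1}=y_j\wedge v+w_{j+1},$$
with controls $(v,w_1,\dots,w_k)$, define a polynomial frame in dimension $N=2^k+k-1$.

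Suppose the control is a polynomial of degree at most $k-2$. Then $v$ takes values in a hyperplane $V_0$. The classes of the $y_j$ in $\Lambda^jV/\Lambda^jV_0$ are found by successive integrations that do not involve $z^2$. Since $\Lambda^kV_0=0$, this determines $z$ for all time. All the $y_j$ are then found by integration. So the control is complete.

Now take $v(t)=(1,t,\dots,t^{k-1})$ and $w=0$. Put $K=k(k+1)/2$. For $t<0$ define
$$y_j(t)=c^2\int_{-\infty<t_1<\dots<t_j<t}t_1^{-2K}\;v(t_1)\wedge\dots\wedge v(t_j)\;dt_1\cdots dt_j .$$
These integrals converge, since the wedge product has degree at most $k(k-1)/2$. By homogeneity and positivity of the Vandermonde determinant, $y_k(t)=c^2I\,(-t)^{-K}$ for a constant $I>0$. With $c=1/I$ we have $z^2=c^2t^{-2K}$. Hence these functions, together with $x=\int v$, form a trajectory that blows up at $t=0$.

So any valid degree bound in dimension $2^k+k-1$ is at least $k-1$. Taking products with $\mathbb C$ gives the lower bound $\log_2N-O(1)$ in every dimension.

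**Example 3: real analyticity does not suffice.** This rotating frame is in the spirit of Clifton's examples. On $\mathbb R^2$ put
$$X_1=(1+x^2)\cos x\,\partial_x-\sin x\,\partial_y,\qquad X_2=(1+x^2)\sin x\,\partial_x+\cos x\,\partial_y.$$
The canonical metric $(d\arctan x)^2+dy^2$ is incomplete. We claim that every real Lipschitz control $u$ is complete, so that every smooth curve develops.

Along a trajectory, $\arctan x$ and $y$ are Lipschitz. So blow-up forces $x\to\pm\infty$. Suppose $x\to+\infty$; the other case is symmetric. For large $j$ let $I_j$ be the interval between the first times at which $x=2\pi j$ and $x=2\pi(j+1)$.

At the first passage through each multiple of $\pi/2$ we have $\dot x\ge0$. Hence each of $u_1,u_2$ takes both a nonnegative and a nonpositive value on $I_j$, and so vanishes somewhere on $I_j$. Therefore $|u|\le C|I_j|$ on $I_j$. The increment of $\arctan x$ over $I_j$ is at least $c/j^2$, so $|I_j|\ge c'/j$. The sum of these lengths diverges, and blow-up in finite time is impossible.
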